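\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title{Images of thin accretion disks under the strong energy condition: the Janis-Newman-Winicour singularity and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ray tracing has shown that a thin accretion disk around the Janis-Newman-Winicour naked singularity looks smaller than around a Schwarzschild black hole and has a higher flux peak. We prove that the first effect occurs in every static, spherically symmetric, asymptotically flat spacetime which obeys the strong energy condition and has a marginally stable orbit. For each inclination and each image order, the image of the inner edge of the disk lies within its Schwarzschild counterpart of the same mass. A single common point forces the metric to be Schwarzschild outside $6M$. In the Novikov-Thorne model the Schwarzschild disk also has the lowest efficiency and the lowest enclosed luminosity. A counterexample shows that the higher flux peak is not universal. For the Janis-Newman-Winicour family, however, we prove that the images shrink and the peak of the direct image grows strictly with the scalar charge, at every inclination. The redshift of the inner edge determines the charge to mass ratio without knowledge of the mass or the distance. All results are analytical.
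\end{abstract}

\section{Introduction}

Horizon-scale imaging \cite{EHT} has made it possible to compare black holes with other compact objects by the appearance of the matter around them. The simplest model for this purpose is a thin disk of particles on circular geodesics \cite{NT,PT}, whose image in the Schwarzschild spacetime was obtained by Luminet \cite{Luminet}. The calculation has been repeated for many metrics, usually numerically and for a few values of the parameters. It is then hard to tell which features are specific to a given object and which follow from general principles.

Gyulchev, Nedkova, Vetsov and Yazadjiev \cite{GNVY} studied the Janis-Newman-Winicour (JNW) naked singularity \cite{JNW} in the range $1/2<\gamma<1$ of its parameter, where it has a photon sphere. From images with $\gamma=0.51$ at inclinations of $60^\circ$ and $80^\circ$ they concluded that the disk looks smaller than for the Schwarzschild black hole, and that its radiation has a higher and narrower peak. Further work covered the strongly naked regime \cite{GKNVY} and other aspects of the images and spectra \cite{SJ,Sau,Bogush}, as well as the gaps between photon rings \cite{Aratore} and orbital redshifts \cite{Ovgun}. The circular orbits and the emitted flux had been examined earlier in \cite{Chowdhury}.

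Results which hold for whole classes of metrics mostly concern the photon sphere. Hod \cite{Hod} bounded its radius by $3M$. Yang and L\"u \cite{YL} proved, under the weak and strong energy conditions, that the shadow radius is at most $3\sqrt3M$, with equality only for a Schwarzschild exterior. Their proof compares the effective potential for light with the Schwarzschild one. Walia, Georgiev and Chan \cite{Walia} recently derived bounds on the limiting demagnification and time delay of the photon rings. These quantities describe the limit of infinite image order, whereas most of the light arrives in the direct and secondary images. For the disk itself, Cen and Song \cite{CS} showed that the areal radius of the innermost stable circular orbit (ISCO) of a black hole is at most $6M$ if $\rho\ge|p_r|$, $p_t\ge|p_r|$ and $\rho\ge p_r+2p_t$. Here $\rho$, $p_r$ and $p_t$ are the energy density and the radial and tangential pressures. These hypotheses exclude the massless scalar field, and a bound on the areal radius does not by itself bound the image.

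In this work we prove sharp bounds on the images of every finite order and on the radiation of the disk. They require only two inequalities contained in the strong energy condition, and no horizon. The idea is to use a radial coordinate in which both inequalities become convexity statements and the light rays depend on a single function. For the JNW family we obtain, in addition, strict monotonicity in the scalar charge. To our knowledge the bounds on the finite-order images, the efficiency and the enclosed luminosity are new, as are the proofs of monotonicity.

Section 2 introduces the spacetimes and bounds the properties of the inner edge of the disk. Section 3 compares light rays and deduces the nesting of the images (Theorems \ref{th:image} and \ref{th:jnwimage}). Section 4 treats the enclosed luminosity (Theorem \ref{th:lum}) and the flux peak (Theorem \ref{th:peak} and Proposition \ref{pr:counter}). We conclude in section 5.

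\section{The spacetimes and their circular orbits}

The exterior of a static spherically symmetric object can be written as
\begin{equation}\label{metric}
ds^2=-A\,dt^2+\frac{dr^2}{A}+R^2\left(d\theta^2+\sin^2\theta\,d\phi^2\right),
\end{equation}
where $A(r)$ and $R(r)$ are smooth and positive for $r>r_*$. We assume nothing about $r_*$, which may be a horizon, a singularity, a surface or a center. The Komar mass inside a sphere is $m=\frac12R^2A_{,r}$. By asymptotic flatness we mean that $A\to1$, $R_{,r}\to1$ and $m\to M>0$ as $r\to\infty$. With the usual fall-off $M$ is the ADM mass.

For the radial null vector $l=A^{-1}\partial_t+\partial_r$ and the unit vector $e=A^{-1/2}\partial_t$, the Ricci tensor gives ${\cal R}(l,l)=-2R_{,rr}/R$ and ${\cal R}(e,e)=m_{,r}/R^2$. We call the spacetime \emph{admissible} if both are non-negative. In general relativity this means
\begin{equation}\label{EC}
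\rho+p_r\ge0,\qquad \rho+p_r+2p_t\ge0 .
\end{equation}
Both inequalities follow from the strong energy condition. They hold for massless scalar, Maxwell and Yang-Mills fields, and for matter with non-negative density and pressures.

We introduce
\begin{equation}
u=\int_r^\infty\frac{dr}{R^2},\qquad w=\frac1R,
\end{equation}
and denote $d/du$ by a prime. The coordinate $u$ increases inward. In the Schwarzschild spacetime of mass $M$, whose quantities carry the subscript $S$, it equals $1/r$. Since $w'=R_{,r}$ and $A'=-2m$, admissibility says precisely that \emph{$w$ and $A$ are convex functions of $u$}. At $u=0$ we have $w=0$, $w'=1$, $A=1$ and $A'=-2M$. A convex function lies above its tangents, and the tangents at $0$ and at $u$ give
\begin{equation}\label{convex}
u\le w\le uw',\qquad 1-2Mu\le A\le1-2mu,\qquad m\le M .
\end{equation}
Suppose that at some $u_0>0$ one of the bounds on $w$ and one of the bounds on $A$ are attained. Then both functions are linear on $[0,u_0]$, so the metric is Schwarzschild for $R\ge1/u_0$. This observation will settle the cases of equality.

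Timelike equatorial geodesics obey $(dr/d\tau)^2=E^2-A(1+L^2w^2)$. Let $v$ be the speed of a circular orbit relative to a static observer, and put $x=v^2$. Then
\begin{equation}\label{orbits}
x=\frac{mw}{Aw'},\qquad E=\sqrt{\frac{A}{1-x}},\qquad L=\frac1w\sqrt{\frac{x}{1-x}},\qquad \Omega=w\sqrt{Ax}.
\end{equation}
We also need $N=E-\Omega L=\sqrt{A(1-x)}$ and the proper angular velocity $\omega=\Omega/N=Lw^2$. Differentiating with respect to $y=\ln w$ we obtain $dE=\Omega\,dL$ and
\begin{align}
\partial_y\ln A&=-2x, & \partial_y\ln x&=1+2x-\sigma,\label{flow1}\\
\partial_y\ln L&=\frac{4x-1-\sigma}{2(1-x)}, & \partial_y\ln\omega&=\frac{3-\sigma}{2(1-x)} .\label{flow2}
\end{align}
The matter enters only through
\begin{equation}
\sigma=\frac{w}{w'}\left(\frac{w''}{w'}-\frac{m'}{m}\right),
\end{equation}
which is non-negative in an admissible spacetime wherever $x>0$.

By the \emph{disk} we mean a region $0<u\le u_\inn$ of stable circular orbits, $0<x<1$ and $L'\le0$, which ends at a marginally stable orbit, $L'(u_\inn)=0$. Every admissible spacetime with a photon sphere has such a disk. Indeed, $x=1$ on the outermost photon sphere, so $m>0$ there and hence everywhere outside. Thus $L$ diverges both at this sphere and at infinity, and its first critical point can be taken as $u_\inn$.

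\begin{proposition}\label{pr:edge}
The inner edge of a disk in an admissible spacetime satisfies
\begin{equation}\label{edge}
R_\inn\le\frac1{u_\inn}\le6M,\qquad N_\inn\le\frac1{\sqrt2},\qquad E_\inn\le\frac{\sqrt8}{3}.
\end{equation}
If $u_\inn$, $N_\inn$ or $E_\inn$ takes its Schwarzschild value, the metric is Schwarzschild for $R\ge6M$.
\end{proposition}

\begin{proof}
By (\ref{convex}) and (\ref{orbits}) we have $x\le mu/A$. Using (\ref{convex}) once more,
\begin{equation}\label{xbound}
A\le\frac1{1+2x},\qquad\text{and}\qquad x\le x_S(u)=\frac{Mu}{1-2Mu}\quad\text{for }u<\frac1{2M}.
\end{equation}
At the inner edge (\ref{flow2}) gives $4x=1+\sigma\ge1$. Hence $N_\inn^2\le(1-x)/(1+2x)\le1/2$. Let $u_1\le u_\inn$ be the smallest $u$ at which $x=1/4$. The second inequality in (\ref{xbound}) gives $u_1\ge1/(6M)$, and $R\le1/u$ is part of (\ref{convex}). The energy does not increase inward, so $E_\inn^2\le E(u_1)^2=\frac43A(u_1)\le\frac89$. In each case of equality, one of the inequalities (\ref{xbound}) is saturated at a point where $x=1/4$. There $w=uw'$ and $A$ attains one of its bounds. The metric is therefore Schwarzschild outside that point, which must be $R=6M$.
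\end{proof}

In particular the efficiency $1-E_\inn$ is at least the Schwarzschild value $5.72\%$. We also recover the bound of \cite{CS} under weaker hypotheses.

The JNW solution with scalar charge $q$ has
\begin{equation}
A=\left(1-\frac{2M}{\gamma r}\right)^{\gamma},\qquad R^2=r^2\left(1-\frac{2M}{\gamma r}\right)^{1-\gamma},\qquad \gamma=\frac{M}{\sqrt{M^2+q^2}} .
\end{equation}
It is admissible because ${\cal R}_{\mu\nu}=2\nabla_\mu\varphi\nabla_\nu\varphi$. Its Komar mass is constant, so $A=1-2Mu$. In units with $M=1$ we put
\begin{equation}
\nu=1/\gamma,\qquad n=\nu^2=1+q^2,\qquad s=r-\nu,\qquad \Delta=s^2-n .
\end{equation}
Then $R^2=\Delta/A$ and
\begin{equation}\label{psi}
A=e^{-2\psi},\qquad \psi=\int_s^\infty\frac{ds}{\Delta},\qquad s=\nu\coth\nu\psi .
\end{equation}
The circular orbits have
\begin{equation}\label{jnworbits}
x=\frac1{s-1},\qquad E^2=A\,\frac{s-1}{s-2},\qquad N^2=A\,\frac{s-2}{s-1},\qquad \omega^2=\frac{A}{\Delta(s-2)},
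\end{equation}
\begin{equation}\label{NdL}
N\frac{dL}{ds}=\frac{P}{2(s-2)\sqrt{\Delta(s-1)}},\qquad P=(s-3)^2+n-5 .
\end{equation}
For $1\le n\le5$ the inner edge lies at $s_\inn=3+\sqrt{5-n}$, in agreement with \cite{Chowdhury,GNVY}. A photon sphere exists at $s=2$ for $n<4$. For $4<n\le5$ there are also stable orbits next to the singularity, which we do not include in the disk.

As $n$ grows, $s_\inn$ decreases and the integrand in (\ref{psi}) increases. Hence $u_\inn$ increases strictly with $n$, and $N_\inn$ decreases strictly.

\section{Optical appearance of the thin accretion disk}

We follow a light ray with impact parameter $D$ backward from an observer at infinity. If $\phi$ is the angle swept in the plane of the ray, the geodesic equations become
\begin{equation}\label{ray}
\left(\frac{du}{d\phi}\right)^2=\frac1{D^2}-U^2,\qquad \frac{d^2u}{d\phi^2}=-UU',\qquad U=w\sqrt A,
\end{equation}
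with $u=0$ at $\phi=0$. Let $\chi\in(0,\pi)$ be the angle between the photon's direction and the outward radial direction in the static frame. It starts from $\chi=0$ at the observer, and (\ref{ray}) gives
\begin{equation}\label{chi}
U=\frac{\sin\chi}{D},\qquad \frac{du}{d\phi}=\frac{\cos\chi}{D},\qquad \frac{d\chi}{d\phi}=U' .
\end{equation}

Let the observer have inclination $0\le i<\pi/2$. We use polar coordinates $(D,\eta)$ on the sky, with $\eta$ measured from the line of nodes of the disk. The image of order $k=0,1,2,\dots$ is formed by the crossing of the equatorial plane at \cite{Luminet,GNVY}
\begin{equation}\label{phik}
\phi_k=k\pi+\frac\pi2+\arctan(\sin\eta\tan i).
\end{equation}
This angle does not depend on the metric. To compare images it is therefore enough to compare impact parameters at equal $\phi$. The redshift of a photon emitted by the disk is
\begin{equation}\label{z}
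1+z=\frac{1\mp vJ\sin\chi}{N},\qquad J=\sin i\,|\cos\eta|=\sqrt{1-\frac{\cos^2i}{\sin^2\phi_k}},
\end{equation}
with the upper sign on the approaching side. On the vertical axis of the image $1+z=1/N$.

The comparison rests on the function
\begin{equation}
\varepsilon(u)=\frac{uU'}{U}=\frac{uw'}{w}-\frac{mu}{A}.
\end{equation}
For the JNW solution, with $e^{-2\psi}=1-2Mu$, it is
\begin{equation}\label{epsjnw}
\varepsilon=\frac12\left(e^{2\psi}-1\right)(\nu\coth\nu\psi-2)
=\nu\,\frac{e^{2\psi}-1}{e^{2\nu\psi}-1}-\frac{2-\nu}{2}\left(e^{2\psi}-1\right).
\end{equation}
The first form shows that $\varepsilon$ increases strictly with $\nu$ at fixed $Mu$. In the second form the quotient is non-increasing in $\psi$ for $\nu\ge1$, because the power $\nu$ is a convex function. Hence for $1\le\nu<2$ the function $\varepsilon$ decreases strictly with $u$, from $1$ to $-\infty$, and vanishes at the photon sphere $u_{ph}$.

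We take as a \emph{reference spacetime} any JNW solution with $1\le\nu<2$, including the Schwarzschild one, and mark its quantities by a bar. Let $\bar u(\phi;D)$ be the reference ray. We set $\bar u=0$ after it has returned to infinity, and $\bar u=\infty$ after it has been captured at $u=1/(2\bar M)$.

\begin{lemma}\label{lem}
Suppose that a spacetime (\ref{metric}) has $\varepsilon\ge\bar\varepsilon$ wherever both are defined. If its ray with impact parameter $D$ is at $u(\phi)>0$ after sweeping the angle $\phi$, then $u(\phi)\le\bar u(\phi;D)$. Equality implies $\varepsilon=\bar\varepsilon$ on $(0,u(\phi)]$.
\end{lemma}

\begin{proof}
The ratio $U/\bar U$ tends to $1$ at $u=0$ and is non-decreasing. So $U\ge\bar U$, and equality at a point implies $\varepsilon=\bar\varepsilon$ up to that point. We may assume that $\bar u=\bar u(\phi;D)$ is finite.

Suppose first that the reference ray has no turning point before $\phi$. If $u(\phi)\ge\bar u$, then
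\[
\phi\ \ge\ \int_0^{u(\phi)}\frac{du}{\sqrt{D^{-2}-U^2}}\ \ge\ \int_0^{\bar u}\frac{du}{\sqrt{D^{-2}-\bar U^2}}\ =\ \phi .
\]
Thus $u(\phi)=\bar u$ and $U=\bar U$ on $[0,\bar u]$, as required.

Suppose next that the reference ray has turned before $\phi$, at $u_t<u_{ph}$. Immediately beyond $u_t$ we have $U\ge\bar U>1/D$, so the other ray also stays in $u\le u_t$. On $[0,u_t]$ we have $\bar U'>0$, and we define a positive function $G$ by $G(\bar U)=\bar U'$. For each point $u$ of the ray there is a $\tilde u\in[u,u_t]$ with $\bar U(\tilde u)=U(u)$. Since $\bar\varepsilon$ is positive and decreasing on this interval,
\[
\frac{d\chi}{d\phi}=U\,\frac{\varepsilon(u)}{u}\ \ge\ U\,\frac{\bar\varepsilon(\tilde u)}{\tilde u}=G\!\left(\frac{\sin\chi}{D}\right).
\]
Hence $\phi\le\Phi(\chi(\phi))$, where $\Phi(\chi)=\int_0^\chi d\chi/G(D^{-1}\sin\chi)$. The reference ray obeys $\phi=\Phi(\bar\chi)$ until it returns to infinity at $\bar\chi=\pi$. As $\chi(\phi)<\pi$, it has not yet returned, and $\pi/2<\bar\chi\le\chi<\pi$. It follows that
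\[
\bar U(u(\phi))\le U(u(\phi))=\frac{\sin\chi}{D}\le\frac{\sin\bar\chi}{D}=\bar U(\bar u).
\]
Therefore $u(\phi)\le\bar u$, and equality implies $U=\bar U$ at $u(\phi)$.
\end{proof}

The lemma also shows that the reference images are single curves. Let $D_2>D_1$ and $\kappa=D_1/D_2$. Multiplying all lengths by $\kappa$ turns the reference ray $D_2$ into the ray $\bar u(\phi;D_2)/\kappa$ with impact parameter $D_1$, in a spacetime with $\varepsilon(u)=\bar\varepsilon(\kappa u)\ge\bar\varepsilon(u)$. Thus
\begin{equation}\label{scaling}
\bar u(\phi;D_2)\le\kappa\,\bar u(\phi;D_1).
\end{equation}
This remains true after the ray $D_2$ escapes. It also remains true after its capture, since the same inequality forces the ray $D_1$ to be captured earlier.

Now fix $0<u_0<u_{ph}$. As the direction of emission at $u_0$ turns from the outward radial to the critical one, the angle swept varies continuously from $0$ to $\infty$. For each $\phi>0$ there is thus an impact parameter $\bar D(\phi,u_0)$ with $\bar u(\phi;\bar D)=u_0$. By (\ref{scaling}) it is unique, and $\bar u(\phi;D)<u_0$ for $D>\bar D$. Under the hypothesis of the lemma we conclude that
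\begin{equation}\label{main}
u(\phi)\ge u_0\quad\Longrightarrow\quad D\le\bar D(\phi,u_0),
\end{equation}
with equality only if $\varepsilon=\bar\varepsilon$ on $(0,u_0]$. We have not assumed that the other spacetime produces only one image of each order.

\begin{theorem}\label{th:image}
Consider an admissible spacetime of mass $M$, and let $r_0>3M$. For every inclination and every order $k$, all images of order $k$ of the equatorial region $u\ge1/r_0$ lie on or inside the image of order $k$ of the circle $r=r_0$ in the Schwarzschild spacetime of mass $M$. If one image point lies on that curve, the metric is Schwarzschild for $R\ge r_0$.

In particular, every image of the inner edge of a disk lies strictly inside the corresponding image of the Schwarzschild ISCO, unless the metric is Schwarzschild for $R\ge6M$.
\end{theorem}

\begin{proof}
For $u<1/(2M)$ we have
\[
\varepsilon-\varepsilon_S=\left(\frac{uw'}{w}-1\right)+u\left(\frac{M}{1-2Mu}-\frac mA\right).
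\]
Both terms are non-negative by (\ref{convex}). They vanish together only if $w=uw'$ and $A=1-2Mu$. We apply (\ref{main}) with $u_0=1/r_0$ and $\phi=\phi_k$. The last statement follows from $u_\inn\ge1/(6M)$.
\end{proof}

As $k\to\infty$ the Schwarzschild curves tend to the circle $D=3\sqrt3M$, so the theorem extends the shadow bound of \cite{YL} to all finite orders. The lemma also shows that a scattered ray with $D>3\sqrt3M$ is never deflected more than in the Schwarzschild spacetime.

The amount of shrinking can be bounded by an observable. Since $N^2=A-Ax\ge A-mu\ge1-3Mu$, the theorem applies to the inner edge with
\begin{equation}\label{quant}
r_0=\frac{3M}{1-(1+z_\inn)^{-2}}\le6M,
\end{equation}
where $1+z_\inn=1/N_\inn\ge\sqrt2$ is its redshift factor on the vertical axis.

Neither inequality in (\ref{EC}) can be dropped. For a nearly edge-on observer the near side of the disk has small $\phi$, and there $D\simeq\phi/u$. The bound on the inner edge therefore fails whenever $u_\inn<1/(6M)$. By (\ref{psi}) this happens for the phantom solutions with $0<n<1$, which violate only the first inequality. It also happens for $R=r$, $A=1-2M/r-Q/r^2$ with $Q>0$, which violates only the second. In that case $\sigma<0$, so that $x_S<x<1/4$ at the inner edge.

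Within the JNW family the images are ordered by the scalar charge.

\begin{theorem}\label{th:jnwimage}
Consider two JNW solutions of equal mass with $1/2<\gamma_1\le1$ and $1/\sqrt5\le\gamma_2<\gamma_1$. For every inclination and order, each image of the inner edge for $\gamma_2$ lies strictly inside the corresponding image for $\gamma_1$. The same holds for two orbits of the disks with equal $u$, or with equal $r$.
\end{theorem}

\begin{proof}
We take $\gamma_1$ as the reference. By (\ref{epsjnw}), $\varepsilon>\bar\varepsilon$. We saw in section 2 that $u_\inn$ increases with $\nu$. At fixed $r$ the coordinate $u$ also increases with $\nu$, because $\ln A=-\sum_{j\ge1}\nu^{j-1}(2M/r)^j/j$. In all three cases (\ref{main}) applies and is strict.
\end{proof}

This proves, for all $1/2<\gamma<1$, $i$ and $k$, the shrinking of the orbit images tabulated in \cite{GNVY}. As a check, the largest impact parameter of a photon from a given orbit is $1/U=\sqrt\Delta/A$. For $r=6.03M$ and $\gamma=0.51$ it lies $17.4\%$ below the Schwarzschild value, close to the horizontal shrinking of $17.51\%$ reported there at $i=80^\circ$.

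Since $N_\inn$ is strictly monotonic in $\gamma$, the single number $z_\inn$ determines $|q|/M$ for $1/\sqrt5\le\gamma\le1$. Unlike the apparent size or the flux, it does not depend on the mass, distance, inclination or accretion rate. Table \ref{tab} gives some values.

\begin{table}[ht]
\centering
\caption{\label{tab}The inner edge of the JNW disk, from eqs. (\ref{psi}) and (\ref{jnworbits}).}
\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
$\gamma$ & $1/u_\inn$ & $1/U_\inn$ & $1+z_\inn$ & $1-E_\inn$\\ \hline\hline
$1$ & $6M$ & $7.35M$ & $1.414$ & $5.72\%$\\ \hline
$1/2$ & $4.73M$ & $6M$ & $1.612$ & $6.94\%$\\ \hline
$1/\sqrt5$ & $3.47M$ & $4.73M$ & $2.175$ & $8.04\%$\\ \hline
\end{tabular}
\end{table}

\section{Radiation from the thin accretion disk}

In the Novikov-Thorne model with accretion rate $\dot M_0$ and no torque at the inner edge, each face of the disk emits the flux \cite{NT,PT}
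\begin{equation}\label{F}
F=-\frac{\dot M_0}{4\pi R}\frac{\Omega_{,r}}{N^2}\,I,\qquad I=\int_{L_\inn}^{L}N\,dL .
\end{equation}
The model requires that $\Omega$ does not increase outward, since the flux would otherwise be negative, and we assume this from now on. From $dN=-L\,d\Omega$ we get $d\omega=E\,d\Omega/N^2$. Hence $\omega$ does not increase outward either, and by (\ref{flow2})
\begin{equation}\label{F2}
F=-\frac{\dot M_0\,I\,\omega_{,r}}{4\pi RE}=\frac{\dot M_0\,w^2w'\omega I}{8\pi E(1-x)}\,(3-\sigma).
\end{equation}
Let $\dot M_0\,\ell(u_0)$ be the Killing energy emitted per unit time, in all directions, by the part $u\ge u_0$ of the disk. We call $\ell$ the enclosed luminosity. Integrating by parts and using $dI=dE/\omega$, we find
\begin{equation}\label{ell}
\ell(u_0)=\frac{4\pi}{\dot M_0}\int_{u\ge u_0} REF\,dr=E_0-E_\inn-\omega_0I_0=\int_{E_\inn}^{E_0}\left(1-\frac{\omega_0}{\omega}\right)dE,
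\end{equation}
where the subscript $0$ denotes the value at $u_0$.

\begin{theorem}\label{th:lum}
For a Novikov-Thorne disk in an admissible spacetime of mass $M$,
\[
\ell(1/r_0)\ge\ell_S(1/r_0)\qquad\text{for every }r_0>6M .
\]
\end{theorem}

Together with Theorem \ref{th:image} this gives a precise sense in which the emission is more concentrated. At equal accretion rate, the part $u\ge1/r_0$ of the disk radiates at least as much as the part $r\le r_0$ of the Schwarzschild disk, while each of its images lies within the corresponding Schwarzschild image of $r=r_0$.

\begin{proof}
We first collect some properties of the Schwarzschild disk. We label its orbits by $x\in(0,1/4]$, so that $A_S=1/(1+2x)$, and define
\[
\lambda(x)=\frac{\ell_S}{\sqrt{A_S}},\qquad T(x)=\frac{\omega_SI_S}{\sqrt{A_S}},\qquad c(x)=\frac{\sqrt{8(1+2x)}}{3}.
\]
The functions $\lambda$ and $T$ are non-negative and vanish at $x=1/4$. By (\ref{ell}),
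\begin{equation}\label{id1}
\lambda+T+c=(1-x)^{-1/2}.
\end{equation}
In any spacetime $\partial_y\ell=-\omega I\,\partial_y\ln\omega$ and $\partial_y\ln\omega=1+\partial_yx/[2x(1-x)]$. Using (\ref{flow1}) with $\sigma=0$ we obtain
\begin{equation}\label{id2}
x(1+2x)\left(\frac{d\lambda}{dx}+\frac{T}{2x(1-x)}\right)=-(T-x\lambda).
\end{equation}

We claim that $T\ge x\lambda$. In this paragraph all quantities refer to the Schwarzschild disk. Since $\omega L=x/(1-x)\ge x$, it suffices to show that $I\ge L\ell$. We have $N\ge1/\sqrt2$, and so $I\ge(L-L_\inn)/\sqrt2$. If $L\le3L_\inn$, we use $\ell\le E-E_\inn\le\Omega_\inn(L-L_\inn)$ and $3L_\inn\Omega_\inn=1/\sqrt2$. If $L\ge3L_\inn$, then $I/L\ge\sqrt2/3>1-E_\inn\ge\ell$. This proves the claim. By (\ref{id2}) it also shows that $\lambda$ decreases with $x$.

We now turn to the general disk. Put $u_0=1/r_0$ and $\beta=\omega_0/\omega$, so that $0<\beta\le1$ for $u\ge u_0$. Let $u_1>u_0$ be the first point with $x=1/4$, as in Proposition \ref{pr:edge}. On $[u_0,u_1]$ we define
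\[
\Psi(u)=\int_{E(u)}^{E_0}(1-\beta)\,dE+\sqrt A\,\big[\lambda(x)+(1-\beta)T(x)\big].
\]
This is the value which $\ell(u_0)$ would take if $\sigma$ vanished inward of $u$. It plays the role of a verification function in optimal control. With (\ref{id1}) its derivative is
\[
\partial_y\Psi=-(1-\beta)\,\partial_y\big(\sqrt A\,c\big)+\beta\left[\partial_y\big(\sqrt A\,\lambda\big)+\sqrt A\,T\,\partial_y\ln\omega\right].
\]
We insert (\ref{flow1}) and (\ref{id2}). The terms without $\sigma$ cancel, which leaves
\[
\partial_y\Psi=\frac{\sigma\sqrt A}{1+2x}\,\big[(1-\beta)\,xc+\beta\,(T-x\lambda)\big]\ \ge\ 0 .
\]
The last integrand in (\ref{ell}) is non-negative, so $\ell(u_0)\ge\Psi(u_1)$. Therefore
\[
\ell(u_0)\ge\Psi(u_0)=\sqrt{A(u_0)}\,\lambda\big(x(u_0)\big)\ge\sqrt{1-2Mu_0}\;\lambda\big(x_S(u_0)\big)=\ell_S(u_0),
\]
where we used (\ref{convex}), (\ref{xbound}) and the monotonicity of $\lambda$.
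\end{proof}

We next consider the peak of the emitted flux $F$ and of the apparent flux $F_{obs}=F/(1+z)^4$. In the JNW family both grow with the charge.

\begin{theorem}\label{th:peak}
Fix $M$, $\dot M_0$ and the inclination. As $\gamma$ decreases from $1$ to $1/\sqrt5$, the following quantities of the JNW disk increase strictly: the efficiency, the enclosed luminosity at any fixed $u$ in the disk, the maximum of $F$, and the maximum of $F_{obs}$ over the direct image.
\end{theorem}

\begin{proof}
We set $M=1$ and compare orbits with equal $s$, which have equal speed $v=(s-1)^{-1/2}$. Throughout, $s>s_\inn\ge3$ and $1\le n\le5$. Eqs. (\ref{jnworbits}) and (\ref{F2}) give
\begin{equation}\label{Fjnw}
\frac{d\ell}{ds}=\omega IK,\qquad F=\frac{\dot M_0}{4\pi}\frac{\sqrt A}{\Delta}\frac{IK}{\sqrt{s-1}},\qquad K=\frac{s-1}{\Delta}+\frac1{2(s-2)} .
\end{equation}
The factor $K$ increases with $n$. By (\ref{psi}), for any constant $a\le3$,
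\begin{equation}\label{Aa}
\partial_n\ln\frac{A^a}{\Delta}=\int_s^\infty\frac{2(\tilde s-a)}{\Delta(\tilde s)^2}\,d\tilde s>0 .
\end{equation}
The integrand (\ref{NdL}) of $I$ vanishes at $s_\inn$. Its logarithmic derivative with respect to $n$ exceeds $1/P$, and $P$ increases with $s$. Hence $\partial_n\ln I>1/P$. Taking $a=1/2$ and $a=5/2$ in (\ref{Aa}), we obtain
\begin{equation}\label{gain}
\partial_n\ln F>\frac1P,\qquad \partial_n\ln\big(FN^4\big)>\frac1P .
\end{equation}
The choice $a=1$ shows that $d\ell/ds$ increases as well. Moreover $s_\inn$ decreases with $n$, while $s=\nu\coth\nu\psi$ increases at fixed $u$. This proves the statements about $\ell$, the efficiency $\ell(0)$, and $\max F$.

For the apparent flux we must control the Doppler term $B=J\sin\chi$ in (\ref{z}). A photon emitted outward from $s$ with $\sin\chi=\xi$ sweeps the angle
\[
\Theta(\xi,n)=\int_s^\infty\frac{Y}{\sqrt{1-Y^2}}\,\frac{d\tilde s}{\sqrt{\Delta(\tilde s)}},\qquad Y=\xi\,\frac{U(\tilde s)}{U(s)} .
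\]
This is a continuous increasing function of $\xi\in[0,1]$. Since $d\chi/d\phi=U'=(s-2)/\sqrt\Delta\le1$, we have $\Theta(1,n)\ge\pi/2$. Since $d\ln U/ds=-(s-2)/\Delta$, the ratio $U(\tilde s)/U(s)$ decreases with $n$.

Let $n_1<n_2$ and $\kappa(n)=\sqrt{(s^2-n)/(s^2-n_1)}$. When $(\xi,n_1)$ is replaced by $(\kappa(n_2)\xi,n_2)$, the first factor in the integral is multiplied by at most $\kappa(n_2)$, and the second by at most $1/\kappa(n_2)$. Thus
\begin{equation}\label{Theta}
\Theta\big(\kappa(n_2)\xi,n_2\big)\le\Theta(\xi,n_1).
\end{equation}

Take any ray of the direct image for $n_1$. Suppose that it leaves $s$ with $\sin\chi=\xi_1$ and sweeps the angle $\phi_1\in[\pi/2-i,\pi/2+i]$. Whether it is emitted inward or outward, $\phi_1\ge\Theta(\xi_1,n_1)$. For $n_2$ we choose the outward ray from $s$ which sweeps the angle
\[
\phi_2=\min\{\phi_1,\Theta(1,n_2)\}.
\]
By (\ref{Theta}) it has $\xi_2\ge\kappa(n_2)\xi_1$. Either $\phi_2=\phi_1$, or $\pi/2\le\phi_2<\phi_1$. In both cases such a ray occurs on the approaching side of the direct image, and $J(\phi_2)\ge J(\phi_1)$. Hence $B_2\ge\kappa(n_2)B_1$.

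Now define
\[
H(n)=\frac{FN^4}{\big(1-v\,\kappa(n)B_1\big)^4}.
\]
The first ray has $F_{obs}\le H(n_1)$, and the second has $F_{obs}\ge H(n_2)$. By (\ref{gain}) and $\kappa B_1\le1$,
\[
\partial_n\ln H>\frac1P-\frac{2v}{(1-v)\Delta}.
\]
The right-hand side is positive, because
\[
\frac{2v}{1-v}=\frac{2\sqrt{s-1}+2}{s-2}\le\frac{s+2}{s-2}<\frac{s+3}{s-3}\le\frac{\Delta}{P}.
\]
Here we used $2\sqrt{s-1}\le s$, $\Delta\ge s^2-9$ and $0<P\le(s-3)^2$. So for each point of the direct image for $n_1$ there is a strictly brighter point for $n_2$. The flux vanishes at the inner edge and at infinity, so the peak comes from a compact range of $s$, on which the gain is uniform. The maximum therefore increases strictly.
\end{proof}

This effect does not follow from the energy conditions alone. The reason is the factor $3-\sigma$ in (\ref{F2}): matter at a given orbit reduces the shear, and with it the local dissipation.

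\begin{proposition}\label{pr:counter}
There are black hole spacetimes which satisfy the strong and dominant energy conditions and have $\max F<\max F_S$ at equal $M$ and $\dot M_0$.
\end{proposition}

\begin{proof}
The function $F_S(R)$ is analytic on $(6M,\infty)$ and vanishes at both ends. It thus attains its maximum at finitely many radii, which lie in the interior of a fixed compact subinterval. Choose a smooth function $0\le b(R)\le1$ which equals $1$ near these radii, and whose support lies in that subinterval and has total length $\delta$. We surround a black hole by an Einstein cluster \cite{Einstein} of density $\rho=\rho_0b$, keeping the total mass equal to $M$:
\[
g_{RR}=\left(1-\frac{2\mu}{R}\right)^{-1},\qquad \frac{d\mu}{dR}=4\pi R^2\rho,\qquad \frac{d\ln A}{dR}=\frac{2\mu}{R(R-2\mu)} .
\]
Then $x=\mu/(R-2\mu)$, $p_r=0$ and $p_t=x\rho/2$, so the energy conditions hold. Eq. (\ref{flow1}) gives $\sigma=4\pi R^4\rho/[\mu(R-2\mu)]$, which is less than $3$ for small $\rho_0$.

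At fixed $R$ the quantities $\mu$, $A$, $w'$, $x$, $E$, $L$ and $\omega$ differ from their Schwarzschild values by $O(\rho_0\delta)$, and so does the radius of the inner edge. The same holds for $I$, since by (\ref{flow2}) its integrand acquires a term $O(\rho_0)$ only on the support of $b$. By (\ref{F2}),
\[
F=\left(1-\frac\sigma3\right)F_S+O(\rho_0\delta)
\]
on bounded ranges of $R$, with a constant independent of $b$. At large $R$ the flux is uniformly small. Where $b=1$, $\sigma$ is at least a fixed positive multiple of $\rho_0$. For small enough $\delta$ we therefore have $F<F_S$ there. On the remaining set $F_S$ stays below its maximum by a margin which depends only on $b$. Taking $\rho_0$ small gives $F<\max F_S$ on that set as well.
\end{proof}

\section{Conclusion}

We have determined which features of the JNW accretion disk are general. Among static spherically symmetric spacetimes of given mass which satisfy (\ref{EC}) and have a marginally stable orbit, the Schwarzschild black hole has the largest images of the inner edge, for all inclinations and orders. It also has the lowest redshift of that edge on the vertical axis, the lowest efficiency and the lowest enclosed luminosity. A smaller and more concentrated disk is therefore not by itself a sign of a naked singularity. Conversely, a larger image of the inner edge, or $1+z_\inn<\sqrt2$, would exclude the whole class within the thin disk model.

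The height of the flux peak depends on the kind of matter. A shell obeying the energy conditions can lower it. In the JNW family both the emitted peak and the apparent peak of the direct image increase strictly with the scalar charge, which can be read off from $z_\inn$.

Our results assume a geodesic disk which ends at a marginally stable orbit. Since the Novikov-Thorne flux vanishes there, $z_\inn$ has to be obtained as a limit from neighbouring orbits. We have not treated the inner disk of the strongly naked singularity \cite{GKNVY}, and the extension to rotating objects remains open.

\end{document}
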